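\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Vcal}{\mathcal V}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
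\newtheorem{remark}{Remark}

\title[The Specht problem for Lie algebras with Capelli identities]{The Specht problem for Lie algebras with Capelli identities and for solvable Lie algebras of associative type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Specht problem, Lie algebra, Capelli identity, weak identity}
\subjclass[2020]{17B01, 16R10, 17A30}

\begin{document}
\begin{abstract}
We prove that, over a field of characteristic zero, every variety of Lie algebras satisfying a system of Capelli identities has a finite basis of identities. The same holds for every solvable variety whose cocharacter lies in a hook. In particular, the identities of a Lie algebra with a nilpotent ideal of finite codimension, and those of a solvable Lie subalgebra of an associative PI-algebra, are finitely based. This extends Iltyakov's theorem to algebras whose adjoint associative algebra satisfies no identity, and to varieties which are not generated by a finitely generated algebra. The proof shows that all tensor powers of the relatively free algebra are Noetherian with respect to substitutions.
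\end{abstract}
\maketitle

\section{Introduction}

The identities of an operation derived from an associative product need not follow from finitely many of them. Sartayev and Ydyrys \cite{SY} recently showed this for the operations $aS(b)$ and $S(a)b$, where $S$ is a linear operator subject to one relation. For the oldest derived operation, the commutator, the corresponding question is the Specht problem for Lie algebras: does every Lie algebra have a finite basis of identities? In positive characteristic the answer is negative \cite{VL,Dr74}. In characteristic zero the problem is open; see the survey \cite{Dr}.

From now on the characteristic is zero. Kemer \cite{Kemer} solved the Specht problem for associative algebras, and Grishin \cite{Grishin} and Shchigolev \cite{Shch} extended the finite basis property to subspaces closed under substitutions. Positive answers are also known for bicommutative and Novikov algebras \cite{DZ,DIU}. For Lie algebras, Krasilnikov \cite{Kras} treated algebras with nilpotent commutator ideal, and Volichenko treated the identity $[[x_1,x_2,x_3],[x_4,x_5,x_6]]=0$; see \cite{Dr}. The closest predecessor of our result is the theorem of Iltyakov \cite{Il}. It gives a finite basis for a finitely generated Lie algebra whose adjoint associative algebra is a PI-algebra, and hence for every finite-dimensional Lie algebra.

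We shall replace these two assumptions by conditions on the cocharacter. A \emph{Capelli polynomial of order $n+1$} is a multilinear Lie polynomial which is alternating in $n+1$ of its variables. A variety satisfies the \emph{Capelli identities} of this order if all such polynomials vanish on it. Equivalently, the Young diagrams in its cocharacter have at most $n$ rows. This class was studied by Razmyslov \cite{Raz}. More generally, a variety is of \emph{associative type} if there is $d$ such that $\lambda_{d+1}\leq d$ for all diagrams $\lambda$ in its cocharacter; see \cite{Mish}. By the theorem of Amitsur and Regev \cite{AR}, every Lie subalgebra of an associative PI-algebra generates such a variety.

Our main result is Theorem~\ref{thm:main}: \emph{a variety of Lie algebras of associative type is finitely based, provided that the Capelli polynomials of some order generate a solvable ideal in its free algebra.} Thus all varieties with Capelli identities and all solvable varieties of associative type are finitely based. The first class contains the algebras of Iltyakov's theorem. It also contains every extension of a nilpotent algebra by a finite-dimensional one, and here the adjoint algebra need not be PI. The second class contains the Grassmann envelopes of finite-dimensional solvable Lie superalgebras, which need not satisfy Capelli identities. As a by-product, we obtain a finite basis for the weak identities of every representation, of any dimension, of a finite-dimensional Lie algebra. For earlier results on such identities, see \cite{Raz,Il}.

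We prove by Noetherian induction a stronger statement: every tensor power of the relatively free algebra is Noetherian under derivations. The tensor square then controls the defining identities. For polynomial algebras such a statement is due to Sam, Snowden and Tosteson \cite{SST}, and for tensor fields on an affine space to Feigin, Kanel-Belov and Khoroshkin \cite{FKK}. Our induction over the diagonals in Section~\ref{sec:simple}, combined with the Artin--Rees lemma, follows the plan of \cite{FKK}. The absorption of traces by alternating polynomials is Razmyslov's method \cite{Raz}. The passage to superalgebras and the use of sparse identities in Section~\ref{sec:main} go back to Kemer \cite{Kemer}.

The induction has two steps. Section~\ref{sec:abelian} treats an extension with abelian kernel. There we use a Noetherian theorem for the associated graded algebra of the adjoint action in place of a polynomial identity. Section~\ref{sec:simple} treats generic simple algebras. The difficulty in both steps is that derivations act on all tensor factors simultaneously, so that an invariant subspace need not be a module over the relevant coefficient ring.

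\section{Preliminaries and bounded modules}

The ground field $\kk$ has characteristic zero. Extension of scalars preserves our hypotheses and strict inclusions of subspaces, so we assume that $\kk$ is algebraically closed.

Let $X=X_0\sqcup X_1$ consist of countably many even and countably many odd variables, and let $F$ be the free Lie superalgebra on $X$. A \emph{substitution} is an even endomorphism of $F$. A \emph{T-module} is a quotient of two substitution-stable subspaces of a direct sum of tensor powers $F^{\otimes k}$, $k\geq0$. A \emph{T-ideal} is an ideal stable under substitutions. A \emph{relatively free superalgebra} is a quotient $Q$ of $F$ by a T-ideal. Ordinary Lie algebras are included by setting the odd variables equal to zero.

The enveloping algebra $U(Q)$, the supercommutative algebras $\Sym(Q^{\oplus c})$, and their quotients by T-ideals are T-modules. Every T-module $M$ is multigraded and is spanned by the images of its multilinear elements under linear substitutions. For a finite set $V=V_0\sqcup V_1\subset X$, let $M(V)$ be the sum of the components which involve only variables of $V$. Until Section~\ref{sec:main}, permutations of variables and of tensor factors carry no Koszul signs.

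\begin{definition}
A T-module is \emph{bounded} if, for some $n$, it has no nonzero multilinear element alternating in $n+1$ variables of the same parity.
\end{definition}

Equivalently, the Young diagrams describing the action of the linear substitutions of $X_0$ and of $X_1$ have at most $n$ rows. Hence subquotients and tensor products of bounded T-modules are bounded. Call $V$ \emph{large} if it contains $n$ variables of each parity. If $N\subseteq N'$ are subspaces of a bounded T-module, both stable under linear substitutions, and $N(V)=N'(V)$ for a large $V$, then $N=N'$.

\begin{lemma}\label{lem:nil}
Let $A$ be a bounded relatively free superalgebra, or a bounded quotient of $\Sym(Q^{\oplus c})$ by a T-ideal. If an even or odd element $a\in A$ generates a nilpotent ideal, then it generates a nilpotent T-ideal.
\end{lemma}
\begin{proof}
Let $W$ be the span of the images of $a$ under linear substitutions, and let $I$ be the ideal generated by $W$. Choose a large $V$ with $a\in A(V)$. The invertible linear substitutions of $V$ are Zariski dense, so $W(V)$ is spanned by finitely many images of $a$ under automorphisms. Hence $I(V)^N=0$ for some $N$, and therefore $I^N=0$.

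In particular, the product of $N$ expressions $u_iw_i$ is zero, where $w_i\in W$ is multilinear, $u_i$ is a product of multiplications by generators, and no variable is repeated. We may substitute independently for all these variables. Thus the T-ideal generated by $W$ has zero $N$th power.
\end{proof}

\noindent\textbf{Modules over derivations.}

For a fixed $V$, let $\g$ be the Lie algebra spanned by the even derivations of $F(V)$ of positive degree. By a \emph{module} we mean a $\g$-module graded by degree and parity, with finite-dimensional components and degrees bounded below. Submodules are graded. For the T-modules $M$ used below, $M(V)$ is a module: differentiate the substitution $v\mapsto v+t\delta(v)$. If $\g$ acts by derivations on a graded algebra $R$, an \emph{$(R,\g)$-module} is a module with a graded $R$-action satisfying the Leibniz rule.

\begin{definition}
A relatively free superalgebra $Q$ is \emph{tensor Noetherian} if the module $Q(V)^{\otimes k}$ is Noetherian for all $V$ and $k$.
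\end{definition}

Fix such a $Q$ and a set $V$. A module $G$ is \emph{admissible} if $G\otimes Q(V)^{\otimes k}$ is Noetherian for every $k\geq0$. It is \emph{small} if it is obtained from the modules $Q(V)^{\otimes k}$, $k\geq0$, by finitely many shifts of grading, subquotients and extensions. Small modules are admissible and are closed under tensor products. The tensor product of a small module and an admissible module is admissible.

\begin{lemma}\label{lem:presentation}
If $Q=F/T$ is bounded and tensor Noetherian, then $T$ is finitely generated as a T-ideal.
\end{lemma}
\begin{proof}
The bracket induces a surjection $Q\otimes Q\to[F,F]/[T,F]$. Hence the T-module $(T\cap[F,F])/[T,F]$ is a subquotient of $Q\otimes Q$. Its value on a large $V$ is finitely generated, so it is a finitely generated T-module. The quotient $T/(T\cap[F,F])$ is generated by at most two variables. Lifts of all these generators generate $T$, by induction on the degree.
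\end{proof}

\begin{lemma}\label{lem:hilbert}
Let $R$ be a finitely generated commutative nonnegatively graded algebra on which $\g$ acts by derivations. Let $M$ be an $(R,\g)$-module which is finite over $R$, and let $G$ be a Noetherian module. Then $M\otimes G$ is a Noetherian $(R,\g)$-module. If $\fc\subseteq R$ is a graded $\g$-stable ideal and $N\subseteq M\otimes G$ is an $(R,\g)$-submodule, then for each $e$ there is $a$ such that
\[
N\cap(\fc^aM\otimes G)\subseteq\fc^eN.
\]
\end{lemma}
\begin{proof}
The initial part of a homogeneous element of $M\otimes G$ is its component of least degree in $M$. The initial parts of the elements of $N$ span a bigraded subspace. It is stable under $R$. It is also stable under $1\otimes\g$, because $\g$ raises the degree in $M$. For these two commuting actions, $M\otimes G$ is a quotient of a finite sum of copies of $G[t_1,\ldots,t_r]$, and is Noetherian by the Hilbert basis theorem. Each total degree contains finitely many bidegrees, so nested submodules with the same initial space coincide. This proves the first assertion.

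Apply it to the Rees algebra $\bigoplus_a\fc^at^a$ and the module $\bigoplus_a\fc^aMt^a$. The submodule $\bigoplus_a(N\cap(\fc^aM\otimes G))t^a$ is generated by its components with $a\leq a_0$, for some $a_0$. Take $a=a_0+e$.
\end{proof}

We shall use two further facts. The first is a consequence of the finiteness theorem for matrix invariants \cite{Procesi}.
\begin{itemize}
\item[(P)] Let $A$ be a finitely generated unital $\kk$-algebra of matrices over a commutative algebra, and let $R$ be the algebra generated by the traces of its elements. Then $R$ is finitely generated, and $RA$ is a finite $R$-module.
\end{itemize}
For an operator $\varphi$, write $\varphi^{(i)}$ for its action on the $i$th factor of a tensor power, and put $p(\varphi)=\sum_i\varphi^{(i)}$.
\begin{itemize}
\item[(S)] If $\varphi_1,\ldots,\varphi_m$ lie in an algebra of operators $\mathcal A$, not necessarily unital, then the sum of $\varphi_1^{(i_1)}\cdots\varphi_m^{(i_m)}$ over distinct $i_1,\ldots,i_m$ lies in the algebra generated by $p(\mathcal A)$.
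\end{itemize}
Indeed, multiply the sum for $\varphi_2,\ldots,\varphi_m$ by $p(\varphi_1)$. The result is the required sum plus shorter sums, so induction on $m$ applies.

\section{The commutative case and abelian extensions}
\label{sec:abelian}

Throughout this section, $Q$ is a bounded tensor Noetherian superalgebra.

\begin{proposition}\label{prop:comm}
Let $\fa$ be a T-ideal of $\Sym(Q^{\oplus c})$ such that $S=\Sym(Q^{\oplus c})/\fa$ is bounded. For every $V$ and every admissible $G$, the $(S(V),\g)$-module $S(V)\otimes G$ is Noetherian. Moreover, $\fa$ is a finitely generated T-ideal.
\end{proposition}
\begin{proof}
We may assume $S\neq0$. The first assertion implies the second. Indeed, let $\fm$ be the augmentation ideal of the symmetric algebra. The kernel $Z$ of the multiplication $Q^{\oplus c}\otimes S\to S$ maps onto $\fa/\fm\fa$. It is bounded, and $Z(V)$ is a finitely generated $(S(V),\g)$-module. Taking $V$ large, we see that $\fa/\fm\fa$ is a finitely generated T-module. Lifts of its generators generate $\fa$.

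Suppose that the first assertion fails. By the preceding paragraph and Zorn's lemma, we may assume that it holds for all quotients of $S$ by nonzero T-ideals.

We claim that $S$ is a commutative domain. Let $\fb\fb'=0$ for nonzero T-ideals $\fb,\fb'$. Since $\fb$ is finitely generated, $\fb(V)$ is a quotient of $(S/\fb')(V)\otimes G_0$ with $G_0$ small. Then $S(V)\otimes G$ is an extension of two Noetherian $(S(V),\g)$-modules for all $V$ and $G$, a contradiction. Odd elements have square zero, so Lemma~\ref{lem:nil} now shows that $S$ is purely even and reduced. If $ab=0$ and $\delta$ is a derivation, then $\delta(a)b^2=0$, whence $\delta(a)b=0$. Applying this to linear derivations, we see that all linearizations of $a$ annihilate all linearizations of $b$. We may take them in disjoint variables and substitute. Thus the T-ideals generated by $a$ and $b$ have zero product, and $a=0$ or $b=0$.

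Fix $V$ and $G$ for which the assertion fails, and omit $V$ from the notation. Let $\mathbb K$ be the fraction field of $S$, and let $\ell_1,\ldots,\ell_c\colon Q\to S$ be the structure maps. Consider the functionals
\[
f(a)=\ell_i(u\cdot a),\qquad u\in U(Q),
\]
where $U(Q)$ acts by the adjoint representation. Let $W$ be the quotient of $\mathbb K\otimes Q$ by their common kernel. It is a $U(Q)$-module. If the $a_i$ have the same parity, then $\det(f_j(a_i))$ is obtained by substitution from alternating elements. Boundedness therefore gives $r=\dim_{\mathbb K}W<\infty$. Also $r>0$, since otherwise $S=\kk$.

Let $R\subseteq\mathbb K$ be generated by the traces of the elements of $U(Q)$ on $W$, and put $\widehat S=SR$. The algebra $U(Q)$ is generated by $V$, and $Q=U(Q)\cdot V$. By (P), $R$ is finitely generated and each $R\ell_i(Q)$ is a finite $R$-module. Hence $\widehat S$ is finitely generated.

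Write $D(a_1,\ldots,a_r)=\det(f_j(a_i))$ for a determinant of size $r$. Then
\begin{equation}\label{eq:trace}
\tr(u)D(a_1,\ldots,a_r)=\sum_{i=1}^rD(a_1,\ldots,u\cdot a_i,\ldots,a_r).
\end{equation}
Choose a nonzero homogeneous determinant. For homogeneous $u$, formula \eqref{eq:trace} shows that $\tr(u)$ is homogeneous of degree $\deg u$. Differentiating the formula gives $\delta\tr(u)=\tr(\delta u)$ for $\delta\in\g$. Thus $\widehat S$ is graded and $\g$-stable. By \eqref{eq:trace}, the ideal $\fc$ of $S$ generated by all determinants of size $r$ is an ideal of $\widehat S$. It is the value on $V$ of a nonzero T-ideal, generated by the same determinants in all the variables.

Let $N_1\subseteq N_2\subseteq\cdots$ be $(S,\g)$-submodules of $S\otimes G$. By Lemma~\ref{lem:hilbert}, after omitting finitely many terms we have $\widehat SN_i=\widehat SN_1$, and for some $a$,
\[
N_i\cap(\fc^a\otimes G)\subseteq\fc\widehat SN_1=\fc N_1\subseteq N_1
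\quad\text{for all }i.
\]
The images of the $N_i$ in $(S/\fc^a)\otimes G$ stabilize by the choice of $S$. Hence the chain stabilizes, a contradiction.
\end{proof}

\noindent\textbf{Filtered modules.}

Let $U$ be a bounded quotient of $U(Q)$ by a T-ideal, with its Poincar\'e--Birkhoff--Witt filtration $U_s$. Then $\gr U$ is a bounded quotient of $\Sym(Q)$. By Lemma~\ref{lem:nil}, the symbols of the odd elements of $Q$ generate a nilpotent ideal $\fn$. Put $C=\gr U/\fn$. We now fix $V$ and omit it from the notation. Each $U_s$ is small. If $U'$ is the subalgebra generated by the even part of $Q$, the nilpotence of $\fn$ gives
\begin{equation}\label{eq:even}
U=U_sU'\quad\text{for some }s.
\end{equation}

\begin{lemma}\label{lem:filtered}
Let $Y$ be a module with an exhaustive filtration by submodules $Y_0\subseteq Y_1\subseteq\cdots$. Suppose that $\gr Y$ is a $(\gr U,\g)$-module generated by a small submodule. Let $\mathcal A$ be an algebra of operators on $Y$. Assume that, for each homogeneous even $a\in Q$, it contains an operator which maps every $Y_s$ to $Y_{s+1}$ and induces multiplication by the symbol of $a$. Then, for every admissible $G$, the submodules of $Y^{\otimes j}\otimes G$ stable under $p(\mathcal A)$ satisfy the ascending chain condition.
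\end{lemma}
\begin{proof}
Pass to associated graded spaces, and then filter $\gr Y$ by the powers of $\fn$. There are finitely many factors, and each is a quotient of $C\otimes G_0$ with $G_0$ small. Thus it suffices to consider submodules $N$ of $C^{\otimes j}\otimes G$ stable under $p(C)$. By (S), they are stable under $(C^{\otimes j})^{S_j}$.

We use the averaging argument for fixed rings of finite groups; compare \cite{FS}. Let $\widetilde N$ be the span of the elements
\[
(\sigma(c)n)_{\sigma\in S_j}\in\bigoplus_{\sigma\in S_j}C^{\otimes j}\otimes G,
\qquad c\in C^{\otimes j},\ n\in N.
\]
It is a $(C^{\otimes j},\g)$-submodule, where the action on the summand indexed by $\sigma$ is twisted by $\sigma$. The direct sum is Noetherian by Proposition~\ref{prop:comm}. The sum of the coordinates maps $\widetilde N$ onto $N$, so $\widetilde N$ determines $N$.
\end{proof}

\noindent\textbf{The universal abelian extension.}

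Write $Q=F/T$ and assume $T\subseteq[F,F]$. Let $T/T'$ be the largest quotient of the $U(Q)$-module $T/[T,T]$ on which the action factors through $U$. Put
\[
E=F/T',\qquad I=T/T'.
\]
All these spaces are still evaluated on $V$. Let $\Omega$ be the free left $U$-module on the symbols $dv$, $v\in V$, and let $d\colon F\to\Omega$ be the even derivation with $d(v)=dv$. The rule
\[
\delta(u\,dv)=\delta(u)\,dv+u\,d(\delta v)
\]
makes $\Omega$ a module and $d$ a homomorphism of modules. The map $d$ vanishes on $T'$ and is $U$-linear on $I$. Put
\[
K=\ker(d\colon I\to\Omega),\qquad J=d(I).
\]

\begin{lemma}\label{lem:K}
The module $K$ is small.
\end{lemma}
\begin{proof}
Write $e_a=1\otimes a\in U\otimes Q$ and $e_{a,b}=1\otimes a\otimes b\in U\otimes Q\otimes Q$. We denote the action of $Q$ on a $U$-module by the bracket of the split extension. Choose a graded linear section $s\colon Q\to E$, and define $U$-linear maps by
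\[
\partial e_{a,b}=[a,e_b]+[e_a,b]-e_{[a,b]},\qquad
h(e_{a,b})=[sa,sb]-s[a,b]\in I.
\]
Then $Z=\ker\partial$ is a $(U,\g)$-module. For $\delta\in\g$, we have $\delta h-h\delta=\psi\partial$, where $\psi$ is the $U$-linear map with $\psi(e_a)=\delta(sa)-s(\delta a)$. Thus $h$ commutes with $\g$ on $Z$.

Apply Lemma~\ref{lem:filtered} to $Y=U$, $j=1$ and left multiplications. It gives $Z=UZ_0$, where $Z_0=Z\cap(U_t\otimes Q\otimes Q)$ for some $t$. The module $Z_0$ is small. Since $\ad a\in\g$ for even $a\in F$, the space $h(Z_0)$ is stable under $U'$. By \eqref{eq:even}, $h(Z)=U_sh(Z_0)$, which is small.

It remains to show that $K\subseteq h(Z)$. Let $H$ be the quotient of $I\oplus(U\otimes Q)$ by the elements $(h(y),-\partial y)$. The kernel of $I\to H$ is $h(Z)$. By the definitions of $h$ and $\partial$, the map
\[
E\to H,\qquad sa+i\mapsto(i,e_a),
\]
is a derivation. Every even derivation into a $U$-module factors through $d$, so this map annihilates $K$.
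\end{proof}

\begin{lemma}\label{lem:J}
The module $J^{\otimes c}$ is admissible for every $c$.
\end{lemma}
\begin{proof}
Use induction on $c$, the case $c=0$ being our assumption on $Q$. Let $G=Q^{\otimes k}$, and let $N$ be a submodule of $J^{\otimes c}\otimes G$.

Every even $U$-linear map $\varphi\colon\Omega\to J$ is the action of a derivation $\delta\in\g$ with $\delta V\subseteq T$. This derivation annihilates $G$. By (S), $N$ is therefore stable under the operators
\[
\langle\varphi_1,\ldots,\varphi_c\rangle
=\sum_{\sigma\in S_c}\varphi_{\sigma1}\otimes\cdots\otimes\varphi_{\sigma c}\otimes1
\]
for all such maps $\varphi_i$.

Let $\widetilde U=U\oplus U\pi$ be obtained by adjoining the parity operator $\pi$. The even $U$-linear endomorphisms of $\Omega$ are the $\widetilde U$-linear ones. For $f\in\Hom_{\widetilde U}(\Omega,\widetilde U)$ and $\omega\in\Omega$, put $\varphi_{f,\omega}(x)=f(x)\omega$. The identity of $\Omega$ is a sum of such maps: take $\omega=dv$, and let $f$ send $dv$ to $(1+(-1)^{|v|}\pi)/2$ and the other generators to zero.

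Put $\mathcal B=\widetilde U^{\otimes c}\otimes G\otimes\kk S_c$. Its elements act as maps $\Omega^{\otimes c}\to\Omega^{\otimes c}\otimes G$ by
\[
(u_1\otimes\cdots\otimes u_c\otimes g\otimes\sigma)(\omega_1\otimes\cdots\otimes\omega_c)
=u_1\omega_{\sigma1}\otimes\cdots\otimes u_c\omega_{\sigma c}\otimes g.
\]
It is a right $\widetilde U^{\otimes c}$-module in the way compatible with this action. For $n=x_1\otimes\cdots\otimes x_c\otimes g$, put
\[
b(n;f_1,\ldots,f_c)=\sum_\sigma f_{\sigma1}(x_1)\otimes\cdots\otimes f_{\sigma c}(x_c)\otimes g\otimes\sigma,
\]
and extend linearly in $n$. This element sends $\omega_1\otimes\cdots\otimes\omega_c$ to $\langle\varphi_{f_1,\omega_1},\ldots,\varphi_{f_c,\omega_c}\rangle n$. Let $B(N)$ be the span of these elements for $n\in N$ and all $f_i$. It is stable under $\g$ and under the right action of $\widetilde U^{\otimes c}$. The two preceding paragraphs give
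\begin{equation}\label{eq:sandwich}
B(N)J^{\otimes c}\subseteq N\subseteq B(N)\Omega^{\otimes c}.
\end{equation}

Now let $N_1\subseteq N_2\subseteq\cdots$ be a chain. Apply Lemma~\ref{lem:filtered} to $Y=\widetilde U$ and right multiplications by even elements. We may assume that all $B(N_i)$ are equal to $B_0\widetilde U^{\otimes c}$, where $B_0$ is a small submodule of $\mathcal B$. Let
\[
\mu\colon B_0\otimes\Omega^{\otimes c}\to\Omega^{\otimes c}\otimes G
\]
be the action map. By \eqref{eq:sandwich}, $\mu^{-1}(N_i)$ contains $B_0\otimes J^{\otimes c}$ and maps onto $N_i$.

These preimages have additional symmetries. For even $a\in F$, let $\delta_a=\ad a\in\g$ and put
\[
\kappa_a(\omega)=a\omega-\delta_a(\omega),\qquad\omega\in\Omega.
\]
The map $\kappa_a$ is $\widetilde U$-linear, since $\delta_a(u)=au-ua$. It annihilates $J$, since $\delta_a(dt)=d[a,t]=a\,dt$ for $t\in T$. Let $\mathcal A$ be the non-unital algebra generated by the $\kappa_a$. The operators $p(\mathcal A)$ commute with $\mu$ and annihilate $N_i$. Hence they preserve $\mu^{-1}(N_i)$.

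The space $Y=\Omega/J$ is filtered by the submodules $U_s\,dQ$. As $\delta_a$ preserves this filtration, $\kappa_a$ induces multiplication by the symbol of $a$. The quotient $B_0\otimes(\Omega^{\otimes c}/J^{\otimes c})$ has a finite filtration with factors
\[
Y^{\otimes(c-i)}\otimes(J^{\otimes i}\otimes B_0),\qquad i<c,
\]
on which $p(\mathcal A)$ acts through the copies of $Y$. The modules in parentheses are admissible by induction. By Lemma~\ref{lem:filtered}, the chain $\mu^{-1}(N_i)$ stabilizes, and so does the chain $N_i$.
\end{proof}

\begin{proposition}\label{prop:abelian}
Let $P$ be a bounded relatively free superalgebra with an abelian T-ideal $I_0$. If $P/I_0$ is tensor Noetherian, then so is $P$.
\end{proposition}
\begin{proof}
Replacing $I_0$ by $I_0\cap[P,P]$ extends $(P/I_0)(V)$ by a finite-dimensional trivial module. So we may assume $I_0\subseteq[P,P]$. Put $Q=P/I_0$, and let $U$ be the image of $U(Q)$ in $\End I_0$.

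The annihilator of $I_0$ is a T-ideal, because in an equation $u\cdot w=0$ we may take $u$ and $w$ in disjoint variables. The algebra $U$ is bounded because $P$ is. For every $V$, the algebra $P(V)$ is a quotient of the extension $E$ constructed above. The module $E^{\otimes k}$ has a finite filtration whose factors are tensor products of copies of $Q$, $K$ and $J$. They are Noetherian by Lemmas~\ref{lem:K} and \ref{lem:J}.
\end{proof}

\section{The simple case}
\label{sec:simple}

Let $P$ be a relatively free superalgebra, and let $\fs$ be a finite-dimensional simple Lie algebra, regarded as purely even, which satisfies the identities of $P$. Attach a generic element of $\fs$ to each even variable, and let $\mathcal O$ be the polynomial algebra in their coordinates. These elements generate a quotient $P_\fs\subseteq\mathcal O\otimes\fs$ of $P$. Substitutions act on $\mathcal O$ compatibly with this embedding. In this section we assume that a nonzero T-ideal $I$ of $P$ maps injectively to $P_\fs$, and we identify $I$ with its image.

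Let $A\subseteq\mathcal O\otimes\End\fs$ be the unital algebra generated by $\ad P_\fs$. Let $R\subseteq\mathcal O$ be generated by the traces of its elements, and put $M=RP_\fs$.

\begin{lemma}\label{lem:conductor}
The algebra $R$ has a nonzero T-ideal $\fc_0$, concentrated in positive degrees, such that $\fc_0M\subseteq I$.
\end{lemma}
\begin{proof}
Put $m=\dim\fs$. There is a multilinear associative polynomial $g$, alternating in $m^2$ of its variables, whose values on $m\times m$ matrices are scalar and not all zero \cite{Raz,DF}. Let $A_I$ be the ideal of $A$ generated by $\ad I$. Over the fraction field of $\mathcal O$, the ideal $I$ spans the scalar extension of $\fs$. Hence $A_I$ spans the full matrix algebra, by Burnside's theorem.

Let $\fc_0$ be the span of the scalars which are values of $g$ on $A_I$. It is nonzero, stable under substitutions, and contained in $R$. Alternation gives
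\[
m\tr(u)\,g(x_1,\ldots,x_{m^2};y)=\sum_ig(x_1,\ldots,ux_i,\ldots,x_{m^2};y),
\]
so $\fc_0$ is an ideal of $R$. Finally, $\fc_0M=\fc_0P_\fs\subseteq A_IP_\fs\subseteq I$.
\end{proof}

Thus $I_j=\fc_0^jM$, $j\geq1$, are nonzero T-ideals of $P$.

\medskip
\noindent\textbf{Tensor modules.}

Fix $V$ and omit it from the notation. By (P), $R$ is finitely generated and $M$ is a finite $R$-module. Let $\Lcal$ be the space of maps $V_0\to M$. We regard its elements as derivations of $\mathcal O$, prescribed on the generic elements. They are the $R$-linear combinations of the derivations induced by derivations of $P_\fs$. Hence $\Lcal$ is a Lie algebra, is finite over $R$, and preserves $R$, $\fc_0$ and $M$. It lies in nonnegative degrees and contains the Euler derivation $\varepsilon$. The algebra $\g$ acts through a homomorphism $\g\to\Lcal$.

Let $\Omega_R$ be the module of K\"ahler differentials of $R$. A \emph{tensor module} is a tensor product over $R$ of copies of $M$, $\Lcal$ and $\Omega_R$ containing at least one copy of $M$. The Lie algebra $\Lcal$ acts on each tensor module $H$ with the following properties.
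\begin{enumerate}
\item[(T1)] $H$ is finite over $R$ and lies in positive degrees, and $\varepsilon$ acts by the degree.
\item[(T2)] $\xi(fh)=\xi(f)h+f\xi(h)$ for $\xi\in\Lcal$, $f\in R$, $h\in H$.
\item[(T3)] The expression $(f\xi)(h)-f\xi(h)$ is $R$-linear in $\xi$ and in $h$.
\end{enumerate}
For $M$, $\Lcal$ and $\Omega_R$, the expression in (T3) is $0$, $-h(f)\xi$ and $h(\xi)\,df$, respectively. For a tensor product it is the sum of these expressions over the factors.

Let $\Delta$ be the kernel of the multiplication $R\otimes R\to R$, and put
\[
H^\dagger=(\Lcal\otimes H)/\Delta^2(\Lcal\otimes H),
\]
where $R$ acts through the factor $\Lcal$. This $(R,\g)$-module has the quotient $\Lcal\otimes_RH$, and the kernel is an image of $\Omega_R\otimes_R\Lcal\otimes_RH$. By (T2) and (T3), the expression $(f\xi)(h)-\xi(fh)$ is $R$-bilinear in $\xi$ and $h$. Therefore the action induces a homomorphism of modules $\ev\colon H^\dagger\to H$.

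Fix a power $\fc$ of $\fc_0$ and a Noetherian module $G$ such that
\begin{equation}\label{eq:H}
\text{every element of $\fc\Lcal$ is induced by an element of $\g$ which annihilates $G$.}
\end{equation}
For tensor modules $H_1,\ldots,H_k$, put
\[
Y=H_1\otimes\cdots\otimes H_k,\qquad
Y^\dagger=H_1^\dagger\otimes\cdots\otimes H_k^\dagger.
\]
We also write $\ev$ for the resulting map $Y^\dagger\otimes G\to Y\otimes G$. In a tensor power of $R$, let $\Delta_{pq}$ be the ideal generated by $\Delta$ placed in positions $p,q$. Define ideals of $R^{\otimes k}$ by
\[
\fb=\fc^{\otimes k},\qquad\fd=\fb\prod_{p<q}\Delta_{pq}.
\]
For $u_i\in U(\Lcal)$, put $\langle u_1,\ldots,u_k\rangle=\sum_{\sigma\in S_k}u_1^{(\sigma1)}\cdots u_k^{(\sigma k)}$. The next lemma allows us to act on the factors separately, at the cost of a coefficient from $\fd$.

\begin{lemma}\label{lem:separation}
Let $\xi_1,\ldots,\xi_k\in\Lcal$ and $u_1,\ldots,u_k\in U(\Lcal)$. There is $e$ such that, for all $r=\sum r_1\otimes\cdots\otimes r_k\in\fd^e$, the operator
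\begin{equation}\label{eq:operator}
\sum\langle(r_1\xi_1)u_1,\ldots,(r_k\xi_k)u_k\rangle
\end{equation}
preserves every submodule of $Y\otimes G$.
\end{lemma}
\begin{proof}
We may assume that the $u_i$ are products of elements of $\Lcal$. List the factors of $\xi_1u_1,\ldots,\xi_ku_k$ in order as $\eta_1,\ldots,\eta_m$. The positions are divided into $k$ blocks. Let $\bar p$ be the first position in the block of $p$. For a map $\alpha\colon\{1,\ldots,m\}\to\{1,\ldots,k\}$, define
\[
\Phi_\alpha\colon R^{\otimes m}\to\End Y,\qquad
s_1\otimes\cdots\otimes s_m\mapsto(s_1\eta_1)^{(\alpha1)}\cdots(s_m\eta_m)^{(\alpha m)}.
\]
By \eqref{eq:H}, the operator $\sum_\alpha\Phi_\alpha(s)$ preserves every submodule of $Y\otimes G$ when $s\in\fc^{\otimes m}$.

Put $b=2m+1$. We claim that
\begin{equation}\label{eq:local}
\Phi_\alpha(\Delta_{pq}^b)=0\quad\text{if }p\neq q\text{ and }\alpha p=\alpha q.
\end{equation}
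For $f\in R$ and a linear map $\Phi\colon R^{\otimes m}\to\End Y$, put
\[
(D_{p,f}\Phi)(s)=\Phi(f^{(p)}s)-f^{(\alpha p)}\Phi(s).
\]
The map $D_{p,f}\Phi_\alpha$ is a sum of products in which one of the first $p$ factors has been changed. A factor preceding the $p$th is replaced by its commutator with $f^{(\alpha p)}$, which is a multiplication operator by (T2). The $p$th factor is replaced by the expression in (T3). A second change of the same factor gives zero. Hence any $m+1$ operators $D_{p,f}$ annihilate $\Phi_\alpha$. All these operators commute, and precomposition with $f^{(p)}-f^{(q)}$ is $D_{p,f}-D_{q,f}$. This proves \eqref{eq:local}.

Put
\[
\fa_0=\sum_{p\neq\bar p}\Delta_{\bar pp}^b,\qquad
\fa_1=\fc^{\otimes m}\prod_{\bar p<\bar q}\Delta_{pq}^b.
\]
Embed $R^{\otimes k}$ in $R^{\otimes m}$ at the first positions of the blocks. Modulo $\sum_{p\neq\bar p}\Delta_{\bar pp}$, this embedding becomes an isomorphism, and the image of $\fa_1$ contains a power of $\fd$. Hence $\fd^e\subseteq\fa_0+\fa_1$ for some $e$. Write $r=s_0+s_1$ accordingly.

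Call $\alpha$ regular if it is constant on blocks and takes different values on different blocks. The operator \eqref{eq:operator} is the sum of $\Phi_\alpha(r)$ over regular $\alpha$. For these maps, \eqref{eq:local} gives $\Phi_\alpha(s_0)=0$. If $\alpha$ is not regular, the images of two different blocks meet, since there are $k$ blocks and only $k$ values. Then $\Phi_\alpha(s_1)=0$. Consequently, \eqref{eq:operator} equals the sum of $\Phi_\alpha(s_1)$ over all $\alpha$.
\end{proof}

\noindent\textbf{Induction on the number of factors.}

\begin{definition}
An $(R^{\otimes k},\g)$-module $Z$, finite over $R^{\otimes k}$, is \emph{deeply Noetherian} if, for every ascending chain of submodules $N_i\subseteq Z\otimes G$, the chain $N_i\cap(\fb^jZ\otimes G)$ stabilizes for some $j$.
\end{definition}

Here the $N_i$ are only required to be stable under $\g$.

\begin{lemma}\label{lem:deep}
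Deeply Noetherian modules are closed under $(R^{\otimes k},\g)$-submodules, quotients and extensions. If all products of $k-1$ tensor modules are deeply Noetherian, then so is $Y^\dagger/\fd^aY^\dagger$ for every $a$.
\end{lemma}
\begin{proof}
The assertion is clear for submodules, and follows for quotients by taking preimages. Suppose that $Z'\subseteq Z$ and $Z/Z'$ are deeply Noetherian. Given a chain $N_i$, choose $j_1$ such that $N_i\cap(\fb^{j_1}Z'\otimes G)$ stabilizes. By the Artin--Rees lemma, $Z'\cap\fb^{j_2}Z\subseteq\fb^{j_1}Z'$ for some $j_2$. Put $N_i'=N_i\cap(\fb^{j_2}Z\otimes G)$. Choose $j_3\geq j_2$ suitable for the images of the $N_i'$ in $(Z/Z')\otimes G$. For a sufficiently large $i_0$, every element of $N_i\cap(\fb^{j_3}Z\otimes G)$ differs from an element of $N'_{i_0}$ by an element of $N_i\cap(\fb^{j_1}Z'\otimes G)$. Hence it belongs to $N_{i_0}$.

Repeated use of the Artin--Rees lemma gives
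\[
\fb^bY^\dagger\cap\bigcap_{p<q}\Delta_{pq}^bY^\dagger\subseteq\fd^aY^\dagger
\]
for large $b$. The module $Y^\dagger/\fb^bY^\dagger$ is trivially deeply Noetherian, so it remains to consider $Y^\dagger/\Delta_{pq}^bY^\dagger$. Use the two-step filtrations of the $H_i^\dagger$, and then the powers of $\Delta_{pq}$. Since $\Delta/\Delta^2=\Omega_R$, each factor is a quotient of
\[
(H_p'\otimes_RH_q'\otimes_R\Omega_R^{\otimes_Rt})\otimes\bigotimes_{i\neq p,q}H_i',
\]
where the $H_i'$ are tensor modules. This is a product of $k-1$ tensor modules. The image of $\fb$ in $R^{\otimes(k-1)}$ lies in $\fc^{\otimes(k-1)}$, so the hypothesis applies.
\end{proof}

\begin{proposition}\label{prop:deep}
Every product $Y=H_1\otimes\cdots\otimes H_k$ of tensor modules is deeply Noetherian.
\end{proposition}
\begin{proof}
Use induction on $k$. For $k=0$, the module $G$ is Noetherian. Let $k>0$, and put $\Lambda=(R^{\otimes k})^{S_k}$ and $\fe=\fd\cap\Lambda$. The algebra $\Lambda$ is finitely generated, and $Y^\dagger$ is finite over it. Thus Lemma~\ref{lem:hilbert} applies to the $(\Lambda,\g)$-module $Y^\dagger\otimes G$.

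For a submodule $N\subseteq Y\otimes G$, let $\widehat N$ be the span of the elements $\langle u_1,\ldots,u_k\rangle n$, where $u_i\in U(\Lcal)$ and $n\in N$. These operators span a unital algebra normalized by $\g$, so $\widehat N$ is a submodule containing $N$. Let $W(N)$ be the image of $(\Lcal^{\otimes k})^{S_k}\otimes\widehat N$ in $Y^\dagger\otimes G$. It is a $(\Lambda,\g)$-submodule.

Let $N_1\subseteq N_2\subseteq\cdots$ be a chain. We may assume that $W(N_i)=W$ for all $i$. Put
\[
W_e=\{w\in W:\ev(\fe^ew)\subseteq N_1\}.
\]
These spaces form an ascending chain of $(\Lambda,\g)$-submodules. Let $w$ be the image of
\[
\sum_\sigma\xi_{\sigma1}\otimes\cdots\otimes\xi_{\sigma k}\otimes\langle u_1,\ldots,u_k\rangle n,
\qquad n\in N_1.
\]
For $r=\sum r_1\otimes\cdots\otimes r_k\in\Lambda$, we have
\[
\ev(rw)=\sum_{\tau\in S_k}\sum\langle(r_1\xi_1)u_{\tau1},\ldots,(r_k\xi_k)u_{\tau k}\rangle n.
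\]
By Lemma~\ref{lem:separation}, $w$ belongs to some $W_e$. Such elements span $W$, so $W=W_e$ for some $e$.

The ideal $\fd$ is stable under $S_k$. Each $r\in\fd$ is a root of $\prod_\sigma(t-\sigma r)$, so a power of $\fd$ lies in $\fe R^{\otimes k}$. By Lemma~\ref{lem:hilbert}, there is $a$ such that
\[
W\cap(\fd^aY^\dagger\otimes G)\subseteq\fe^eW.
\]
Hence all the submodules $N_i^\dagger=W\cap\ev^{-1}(N_i)$ contain this intersection. Apply Lemma~\ref{lem:deep} to their images in $(Y^\dagger/\fd^aY^\dagger)\otimes G$. We obtain $j$ and $i_0$ such that
\begin{equation}\label{eq:stable}
N_i^\dagger\cap(\fb^jY^\dagger\otimes G)\subseteq N_{i_0}^\dagger\quad\text{for all }i.
\end{equation}

Finally, let $n\in N_i\cap(\fb^{j+1}Y\otimes G)$. By (T1), the operator $\Theta=\varepsilon^{(1)}\cdots\varepsilon^{(k)}$ is invertible on each finite-dimensional homogeneous component of $Y\otimes G$. It preserves $\widehat N_i$ and $\fb^{j+1}Y\otimes G$, so both spaces contain $\Theta^{-1}n$. Let $w\in W$ be the image of $\varepsilon^{\otimes k}\otimes\Theta^{-1}n$. Then $\ev(w)=n$. Since
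\[
1\otimes\fc^{j+1}\subseteq\fc^j\otimes R+\Delta^2,
\]
we have $w\in\fb^jY^\dagger\otimes G$. Now \eqref{eq:stable} gives $n\in N_{i_0}$.
\end{proof}

\begin{corollary}\label{cor:simple}
If all quotients of $P$ by nonzero T-ideals are tensor Noetherian, then so is $P$.
\end{corollary}
\begin{proof}
We prove by induction on $k$ that $P^{\otimes k}\otimes G$ is Noetherian for all $G=(P/I_j)^{\otimes l}$. The case $k=0$ is the hypothesis. Put $\fc=\fc_0^j$. An element of $\fc\Lcal$ is induced by a derivation which sends $V_0$ into $I_j$ and $V_1$ to zero. Hence \eqref{eq:H} holds.

Given a chain in $P^{\otimes k}\otimes G$, intersect it with $I_j^{\otimes k}\otimes G\subseteq M^{\otimes k}\otimes G$. By Proposition~\ref{prop:deep}, its intersection with $I_t^{\otimes k}\otimes G$ stabilizes for some $t\geq j$. The quotient by this submodule embeds in a direct sum of $k$ copies of $P^{\otimes(k-1)}\otimes(P/I_t)\otimes G$. Each copy is a quotient of $P^{\otimes(k-1)}\otimes(P/I_t)^{\otimes(l+1)}$, and is Noetherian by induction.
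\end{proof}

\section{Superalgebras and the main theorem}
\label{sec:main}

We need Razmyslov's rank theorem \cite{Raz} in the following form: if a prime Lie algebra satisfies the Capelli identities of order $n+1$, then its central closure has dimension at most $n$ over the extended centroid.

\begin{theorem}\label{thm:super}
Let $P$ be a bounded relatively free Lie superalgebra whose odd part generates a solvable ideal. Then $P$ is tensor Noetherian, and its graded identities have a finite basis.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:presentation}, it suffices to prove the first assertion. If it fails, the same lemma and Zorn's lemma allow us to assume that it holds for all quotients of $P$ by nonzero T-ideals.

By Proposition~\ref{prop:abelian}, $P$ has no nonzero abelian T-ideal, and hence no nonzero solvable one. Thus $P$ is an ordinary Lie algebra. By Lemma~\ref{lem:nil}, it has no nonzero abelian ideal, so it is a subdirect product of prime Lie algebras. By the rank theorem, their central closures are semisimple Lie algebras of bounded dimension over extension fields. Central closure and extension of scalars preserve identities. There are only finitely many simple Lie algebras of bounded dimension over an algebraically closed field of characteristic zero, and all are defined over $\kk$. Therefore $P$ embeds in a finite sum
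\[
P_{\fs_1}\oplus\cdots\oplus P_{\fs_t}.
\]
Choose $t$ minimal. The kernel $I$ of the projection to the last $t-1$ summands is a nonzero T-ideal which embeds in $P_{\fs_1}$. Corollary~\ref{cor:simple} now shows that $P$ is tensor Noetherian, a contradiction.
\end{proof}

\noindent\textbf{Varieties of associative type.}

Let $\Vcal$ be a variety of ordinary Lie algebras. A $\Vcal$-superalgebra is a Lie superalgebra which satisfies the multilinear identities of $\Vcal$ with Koszul signs. Let $A$ be the free $\Vcal$-superalgebra on a finite set $V$, and let $P$ be the quotient of $F$ by the graded identities of $A$. Then $P(V)=A$.

\begin{lemma}\label{lem:sparse}
If $\Vcal$ is of associative type, then $P$ is bounded.
\end{lemma}
\begin{proof}
Suppose that $\lambda_{d+1}\leq d$ in the cocharacter, and put $m=(d+1)^2$. Consider the central idempotent of $\kk S_m$ corresponding to the square diagram. By the branching rule, it annihilates every multilinear polynomial on $\Vcal$ when applied to any $m$ variables. Its coefficient at the identity is nonzero. Thus, if $m$ arguments of a multilinear expression in $A$ have the same parity, the expression is a linear combination of those obtained by nontrivial permutations of these arguments.

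The algebra $A$ is spanned by the monomials $w=[v_l,[\ldots,[v_2,v_1]\ldots]]$, $v_i\in V$. Write $w^{[t]}$ for the inner submonomial of length $t$. Call $w$ long if $l\geq2m$. Its type is then the sequence of parities of $w^{[1]},\ldots,w^{[2m]}$.

Let $f$ be a multilinear graded polynomial which is alternating in $N$ variables of the same parity. Evaluate these variables at monomials $w_1,\ldots,w_N$. If at least $m4^m$ of them are long, then $m$ of them, with indices $i_1<\cdots<i_m$, have the same type. Choose $t_1>\cdots>t_m$ so that all $w_{i_p}^{[t_p]}$ have the same parity. A nontrivial permutation of these submonomials preserves the parities of the $w_i$, and it decreases the vector of their lengths lexicographically. Hence every value of $f$ is a combination of values with fewer than $m4^m$ long monomials. There are finitely many monomials which are not long. For large $N$, two of the $w_i$ therefore coincide, and the value is zero.
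\end{proof}

\begin{theorem}\label{thm:main}
Let $\Vcal$ be a variety of Lie algebras of associative type over a field of characteristic zero, and let $L$ be its free algebra of countable rank. Suppose that the values of the Capelli polynomials of some order generate a solvable ideal of $L$. Then, for every $k$, the subspaces of $L^{\otimes k}$ stable under the endomorphisms of $L$ satisfy the ascending chain condition. The variety $\Vcal$ and all its subvarieties are finitely based.
\end{theorem}
\begin{proof}
Let $n+1$ be the order in question. For any $V$, construct $A$ and $P$ as above. The Capelli polynomials with Koszul signs generate a solvable ideal of $A$. Modulo this ideal, every monomial containing the same odd generator $n+1$ times is zero. Hence the odd generators generate a nilpotent ideal in the quotient. It follows that the odd part generates a solvable ideal in $A$, and therefore in $P$. By Lemma~\ref{lem:sparse} and Theorem~\ref{thm:super}, all the modules $A^{\otimes k}$ are Noetherian.

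An endomorphism-stable subspace $N\subseteq L^{\otimes k}$, with multilinear components $N_r$, defines the submodule
\[
\bigoplus_rN_r\otimes_{S_r}(\kk V)^{\otimes r}\subseteq A^{\otimes k},
\]
where $S_r$ acts with Koszul signs. If $\lambda_{d+1}\leq d$ for the diagrams of $L$, then $\lambda_{kd+1}\leq kd$ for those of $L^{\otimes k}$. Take $|V_0|=|V_1|=kd$. By the hook theorem of Berele and Regev \cite{BR}, every irreducible $S_r$-module with such a diagram occurs in $(\kk V)^{\otimes r}$. Thus strict inclusions are preserved, and the first assertion follows.

Write $L=\mathcal F/T$, where $\mathcal F$ is the free Lie algebra. We may assume $T\subseteq[\mathcal F,\mathcal F]$. As in Lemma~\ref{lem:presentation}, $T/[T,\mathcal F]$ is a subquotient of $L\otimes L$, so $T$ is finitely generated as a T-ideal. Every subvariety satisfies the same hypotheses.
\end{proof}

\begin{corollary}\label{cor:classes}
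Over a field of characteristic zero, the following Lie algebras have finite bases of identities:
\begin{enumerate}
\item algebras satisfying the Capelli identities of some order;
\item algebras with a nilpotent ideal of finite codimension;
\item solvable algebras generating a variety of associative type, in particular, solvable Lie subalgebras of associative PI-algebras.
\end{enumerate}
\end{corollary}
\begin{proof}
Cases (1) and (3) satisfy the hypotheses of Theorem~\ref{thm:main}; for the last assertion, use \cite{AR}. In case (2), let the ideal have codimension $m$ and class $c$. Extend a basis of the ideal to a basis of the algebra. Among $m+c+1$ distinct basis elements, at least $c+1$ lie in the ideal. Hence the Capelli identities of order $m+c+1$ hold.
\end{proof}

In particular, the infinite system of all Capelli identities of a given order follows from finitely many of its members.

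A \emph{weak identity} of a representation $\rho$ of a Lie algebra is an associative polynomial which vanishes on the operators $\rho(a)$. Its consequences are the elements of the two-sided ideal generated by its values on Lie polynomials.

\begin{corollary}
Over a field of characteristic zero, the weak identities of any representation of a finite-dimensional Lie algebra have a finite basis.
\end{corollary}
\begin{proof}
Let $Q$ be the free algebra of the variety generated by the given Lie algebra. By Theorem~\ref{thm:super}, it is tensor Noetherian and is defined by finitely many identities. The quotient $U$ of the free associative algebra by the weak identities is a bounded quotient of $U(Q)$. By Proposition~\ref{prop:comm}, the kernel of $\Sym(Q)\to\gr U$ is a finitely generated T-ideal. Its homogeneous generators are symbols of weak identities. These generate the kernel of $U(Q)\to U$, by induction on the filtration degree.
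\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not settle the Specht problem for all Lie algebras, nor for all varieties of associative type. Its solvability hypothesis is used only to make the prime algebras in Theorem~\ref{thm:super} purely even. Without it, one must also treat finite-dimensional prime Lie superalgebras which are not simple. For such algebras, the construction of Lemma~\ref{lem:conductor} does not give multiples of the Euler derivation, on which the proof of Proposition~\ref{prop:deep} depends.
\end{remark}

\end{document}
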